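\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\title[Sharp local wellposedness for periodic NLS]{Sharp local wellposedness for the critical nonlinear Schr\"odinger equation on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $(i\pt_t+\Delta)u=\pm|u|^pu$ on a rectangular torus $\T^d$ with data in the scaling-critical space $H^{s_c}$, $s_c=\frac d2-\frac2p$. For $p>\frac4d$, this problem is locally wellposed if and only if $p$ is an even integer or $s_c<p+\frac72$. This completes the result of Kwak and Kwon, which covers $s_c<p+1$ and on which we rely for small $s_c$. Uniqueness holds in all of $C_tH^{s_c}$ when $s_c\ge1$ and, on $\T^3$, for every $p>2$.
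\end{abstract}

\maketitle

\section{Introduction}

This paper determines the mass-supercritical powers for which the periodic nonlinear Schr\"odinger equation (NLS) has a local theory at critical regularity. Let $\T^d=\R^d/(\theta_1\Z\times\cdots\times\theta_d\Z)$ with arbitrary $\theta_j>0$, and consider
\begin{equation}\label{NLS}
\begin{cases}
(i\pt_t+\Delta)u=\pm|u|^pu,\\
u(0)=u_0\in H^{s_c}(\T^d),\qquad s_c=\frac d2-\frac2p>0.
\end{cases}
\end{equation}
On $\R^d$, the $\dot H^{s_c}$ norm is preserved by the scaling of the equation. The sign will play no role. A \emph{solution} is a function in $C([0,T];H^{s_c})$ that satisfies \eqref{NLS} in the sense of distributions. Under hypothesis \eqref{hyp} below, $H^{s_c}\subset L^{dp/2}\subset L^{p+1}$, so this makes sense.

\begin{theorem}[Sharp local wellposedness]\label{main}
Let $d\ge3$ and suppose that
\begin{equation}\label{hyp}
s_c>\frac{d}{d+2+\min\{p,1\}}.
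\end{equation}
\begin{enumerate}
\item[(i)] Suppose that $s_c<p+\frac72$ or that $p$ is an even integer. Every $u_0\in H^{s_c}$ has a neighborhood $U$ and a time $T>0$ such that each datum in $U$ has a solution on $[0,T]$, and the solution map $U\to C([0,T];H^{s_c})$ is continuous. Any two solutions with the same datum coincide.
\item[(ii)] Suppose that $s_c\ge p+\frac72$ and that $p$ is not an even integer. Then for every $\ep>0$ and $T>0$, the datum $\ep\sin(2\pi x_1/\theta_1)$ has no solution on $[0,T]$.
\end{enumerate}
\end{theorem}

Hypothesis \eqref{hyp} holds whenever $s_c\ge1$, and on $\T^3$ it says exactly that $p>2$. Kwak and Kwon \cite[Theorem 1.1]{KK} proved local wellposedness, with uniqueness in an auxiliary space, for $0<s_c<p+1$. They work on the square torus and note that their proof applies to all rectangular tori. Their theorem covers every case outside Theorem \ref{main}, so we obtain a complete classification.

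\begin{corollary}
Let $d\ge1$ and $p>\frac4d$. Then \eqref{NLS} is locally wellposed if and only if $p$ is an even integer or $s_c<p+\frac72$.
\end{corollary}

Thus every $p>\frac4d$ is allowed when $d\le12$; this was known for $d\le7$. When $d\ge13$, wellposedness fails exactly for the powers in $[p_-,p_+]$ that are not even integers, where $4p_\pm=d-7\pm\sqrt{(d-7)^2-32}$.

The earlier work closest to ours is as follows.
\begin{enumerate}
\item The critical theory on tori rests on the Strichartz estimates of Bourgain \cite{Bo}, Bourgain and Demeter \cite{BD}, and Killip and Vi\c san \cite{KV}, and on the function spaces of Herr, Tataru, and Tzvetkov \cite{HTT}. It was first developed for even $p$.
\item Lee \cite{Lee} treated all $p\ge2$ on $\T^3$ using Bony linearization, with uniqueness in $C_tH^{s_c}\cap X^{s_c}$. Kwak and Kwon \cite{KK} then reached the range $0<s_c<p+1$ by means of a new bilinear estimate. The same range appears in the probabilistic theory of Luo \cite{Luo}.
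\item On $\R^d$ one can go beyond $p+1$ derivatives by trading two space derivatives for one time derivative. This idea goes back to Kato \cite{Kato}; see \cite{NW,TW} for critical problems. Cazenave, Dickstein, and Weissler \cite{CDW} showed that there is an upper limit. Pineau and Taylor \cite{PT} identified the threshold $p+\frac72$ on $\R^d$. They proved nonexistence from this threshold on, and wellposedness below it at subcritical regularity when $p\ge\frac12$. Part (ii) is a periodic version of their nonexistence result. Our main contribution is part (i).
\item Uniqueness without an auxiliary space has been studied on tori for even $p$; see \cite{CH,CSZ,Ki}. Luo and Zheng \cite{LZ} recently proved it for $p=2$ in $H^{1/2}(\T^3)$. Theorem \ref{main} removes $X^{s_c}$ from Lee's theorem for all $p>2$. For $p<2$, the space $H^{s_c}(\T^3)$ does not embed into $L^{p+1}$.
\end{enumerate}

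Section \ref{sec:prelim} contains notation and preliminary estimates. Section \ref{sec:apriori} proves an a priori estimate for arbitrary solutions, and Section \ref{sec:proof} proves Theorem \ref{main}. The a priori estimate has three ingredients. First, we estimate frequency $N$ on time intervals of length $KN^{-2}$ and induct on $K$, in the spirit of the short-time estimates of \cite{BGT} and the long-time estimates of \cite{Do}. As in \cite{LZ}, uniqueness comes from showing that every solution obeys spacetime bounds. Second, we apply Strichartz estimates only to a high-order time difference of the solution, and recover the solution from it by an elliptic estimate. Third, for small $p$ we must control the set where $u$ and $\nabla u$ are both small but $\pt_tu$ is not. The equation forces $\Delta u$ to be large there, and we show that this set is no larger than a set of parabolic codimension three.

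We do not treat the mass-critical case $p=\frac4d$, nor unconditional uniqueness when \eqref{hyp} fails. We claim no regularity of the solution map beyond continuity.

\section{Notation and preliminary results}\label{sec:prelim}

We write $s=s_c$, $L=i\pt_t+\Delta$, and $F(z)=\pm|z|^pz$. The symbol $F'$ stands for either $\pt_zF$ or $\pt_{\bar z}F$. Spacetime Lebesgue norms are written $\|\cdot\|_q$, and $D_hu(t)=u(t+h)-u(t)$.

The letters $M,N,R,\Lambda$ denote dyadic numbers. Let $P_{\le N}$ be the smooth Littlewood--Paley projection whose symbol is $1$ for $|\xi|\le N$ and $0$ for $|\xi|\ge2N$, with $P_{\le N}=0$ for $N<1$. Put $P_N=P_{\le N}-P_{\le N/2}$, $P_{>N}=1-P_{\le N}$, $u_N=P_Nu$, and so on. If $f$ has frequencies $O(N)$, we set
\[
f^*(x)=\sup_{y\in\R^d}\langle Ny\rangle^{-d-1}|f(x+y)|.
\]
Then $f^*\lesssim|f|*N^d\langle N\cdot\rangle^{-d-1}$, so $\|f^*\|_{L^b}\lesssim\|f\|_{L^b}$ for $1\le b\le\infty$.

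Until Section \ref{sec:nonexistence} we assume the hypotheses of Theorem \ref{main}(i). They give $s>\frac12$ and $\frac{dp}2>\max\{2,p+1\}$. Put $\mu=\min\{p,1\}$ and fix an integer $k\ge p+2$. If $s\ge3$, let $\kappa=\frac1{d+1}$. If $s<3$, let $\kappa>0$ be sufficiently small depending on $d$ and $p$. Define
\[
q(\alpha)=\frac{d+2}{\alpha+2/p},\quad s_*=s-\kappa,\quad q_*=q(s_*),\quad \frac1r=1-\frac1{q_*},\quad\frac1\rho=1-\frac2{q_*}.
\]
Then $\frac{d+2}{q_*}=\frac d2-\kappa$, $1<r<2$, and $\rho p=q(2\kappa/p)$. From $p>\frac4d$ and \eqref{hyp} we get
\begin{equation}\label{exp1}
2\kappa<\mu\min\{1,s_*\},\qquad \kappa<\tfrac1\rho,\qquad \mu+s_*>\tfrac2{q_*}.
\end{equation}
If $p$ is not even, we also have
\begin{equation}\label{exp2}
s_*<p+3+\tfrac1{q_*},\qquad s+\kappa<p+3+\tfrac1r.
\end{equation}
This is clear for $s<3$. For $s\ge3$ we have $\frac1{q_*}=\frac12-\kappa$, and both inequalities say that $s<p+\frac72$.

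For a compact interval $J$, let $\|a\|_{V^2(J)}^2=\sup_J|a|^2+\sup\sum_j|a(t_{j+1})-a(t_j)|^2$, the last supremum being over partitions of $J$. The space $Y=Y^0$ of \cite{HTT} has the norm
\[
\|u\|_{Y(J)}^2=\sum_\xi\big\|e^{it|\xi|^2}\widehat u(t,\xi)\big\|_{V^2(J)}^2.
\]
It controls the $L^\infty_tL^2_x$ norm and is square summable over disjoint sets of frequencies. Time translation and extension by zero are bounded. We use two standard facts, for $|J|\le1$. If $Lu=G\in L^1_tL^2_x$, then \cite[Proposition 2.11]{HTT}
\begin{equation}\label{dual}
\|u\|_{Y(J)}\lesssim\|u(\min J)\|_{L^2}+\sup_{\|v\|_{Y(J)}\le1}\Big|\int_J\int_{\T^d}G\bar v\Big|.
\end{equation}
If $q>\frac{2(d+2)}d$ and $P_C$ projects to a cube $C$ of side $R\ge1$, then \cite{BD,KV}
\begin{equation}\label{str}
\|P_Cu\|_q\lesssim R^{\frac d2-\frac{d+2}q}\|P_Cu\|_Y.
\end{equation}
For $q=q_*$ the factor is $R^\kappa$.

The next lemma is a version of the bilinear estimate of \cite{KK}. We prove it with the strip decomposition of \cite{HTT}. For $V$ on $\R\times\T^d$, put
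\[
\omega_V(R)=\sup_{|\tau|\le R^{-2},\,|y|\le R^{-1}}\|V(\cdot+\tau,\cdot+y)-V\|_\rho.
\]

\begin{lemma}\label{potential}
Let $|J|\le1$, let $V\in L^\rho$ be supported in $J\times\T^d$, and let $w,v\in Y(J)$ have bounded spatial frequencies. For every $R_0\ge1$,
\[
\Big|\iint Vw\bar v\Big|+\Big|\iint V\bar w\bar v\Big|\lesssim\Big(R_0^d\|V\|_1+\sup_{R\ge R_0}R^{2\kappa}\omega_V(R)\Big)\|w\|_Y\|v\|_Y.
\]
\end{lemma}

\begin{proof}
Extend $w$ and $v$ by zero. Let $V_{\le R}$ be the smooth projection of $V$ to time frequencies $O(R^2)$ and space frequencies $O(R)$, and let $V_R=V_{\le R}-V_{\le R/2}$. Then $\|V_{\le R_0}\|_{L^1_tL^\infty_x}\lesssim R_0^d\|V\|_1$ and $\|V_R\|_\rho\lesssim\omega_V(R)$. It remains to sum the interactions of $V_R$, $w_N$, $v_M$ over $R>R_0$, assuming $\|V_R\|_\rho\le R^{-2\kappa}$.

If $R\gtrsim\max\{N,M\}$, then H\"older and \eqref{str} give $R^{-2\kappa}(NM)^\kappa\|w_N\|_Y\|v_M\|_Y$. This sums by Schur's test.

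Otherwise $N\sim M\gg R$. Split $w_N$ and $v_M$ into frequency cubes of side $R$. Each cube interacts with $O(1)$ others, so we again get the bound $\|w_N\|_Y\|v_M\|_Y$. It suffices to improve this by a power of $R^{-1}+R/N$.

Let $\Omega=R^{3/2}N^{1/2}$, and let $Q$ smoothly project $e^{-it\Delta}w$ to time frequencies $O(\Omega)$. Then $Qw$ is an average of the functions $e^{i\tau\Delta}w(\cdot-\tau)$, so it obeys \eqref{str} on $\R\times\T^d$. The inequality $\|D_\tau a\|_{L^2}^2\le|\tau|\|a\|_{V^2}^2$ gives $\|(1-Q)P_Cw\|_2\lesssim\Omega^{-1/2}\|P_Cw\|_Y$. Interpolating with the bound $R^{d/2}\|P_Cw\|_Y$ in $L^\infty$, we get
\[
\|(1-Q)P_Cw\|_{q_*}\lesssim R^\kappa(R^2/\Omega)^{1/q_*}\|P_Cw\|_Y,
\]
which has the required gain. We may therefore apply $Q$ to both factors.

The second integral then vanishes, since $R^2\ll\Omega\ll N^2$. In the first, only frequencies with $\big||\xi|^2-|\xi'|^2\big|\lesssim\Omega$ interact. So we may split each cube further into the sets $S$ on which $j\Omega\le|\xi|^2<(j+1)\Omega$. Each $S$ contains $O(R^{d-1}(1+\Omega/N))$ frequencies, whence
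\[
\|QP_Sw\|_\infty\lesssim R^{d/2}\big(R^{-1}+(R/N)^{1/2}\big)^{1/2}\|P_Sw\|_Y.
\]
Interpolation with \eqref{str} for some $q<q_*$ gives the gain in $L^{q_*}$.
\end{proof}

Two elementary estimates will replace the fractional chain rule.

\begin{lemma}\label{taylor}
Let $(H,m)=(F,p+1)$ or $(F',p)$. Let $\widehat f$ be supported in $|\xi|\le N/k$, and put $\nu=N^{-1}|\nabla f|+(N^{-2}\nabla^2f)^*$. Then
\[
|P_{>N}H(f)|\lesssim\nu^m\min\{1,\nu/|f|\}.
\]
If $p$ is even, then $P_{>N}H(f)=0$.
\end{lemma}

\begin{proof}
The operator $P_{>N}$ annihilates polynomials in $f,\bar f$ of degree less than $k$. This gives the last claim. Fix $x$ and put $a=f(x)$. We have $|f(x+y)-a|\lesssim\langle Ny\rangle^{d+3}\nu(x)$. Since the kernel of $P_{\le N}$ decays rapidly, the estimate follows if $|a|\le\nu(x)$. Otherwise, subtract from $H$ its Taylor polynomial of degree $k-1$ at $a$. By homogeneity, the remainder at $a+b$ is $O(|a|^{m-k}|b|^k)$ for all $b$. Hence $|P_{>N}H(f)(x)|\lesssim|a|^{m-k}\nu(x)^k$, and $k\ge m+1$.
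\end{proof}

The second is a classical inequality of Gagliardo--Nirenberg type.

\begin{lemma}\label{ibp}
If $f$ is smooth on $\T^d$, $q\ge2$, and $0\le\gamma<1/q$, then
\[
\big\||\nabla f|^{1+\gamma}|f|^{-\gamma}\big\|_{L^q}\lesssim\big\||\nabla^2f|^{\frac{1+\gamma}2}|f|^{\frac{1-\gamma}2}\big\|_{L^q}.
\]
\end{lemma}

\begin{proof}
It suffices to treat real functions of one variable. Put $n=(1+\gamma)q$ and $w=(\ep+|f|)^{-\gamma q}$. Since $\gamma q<1$, the function $wf'$ has a primitive of size $O(|f|w)$. Integration by parts gives $\int|f'|^nw\lesssim\int|f'|^{n-2}|ff''|w$. By H\"older, $\int|f'|^nw\lesssim\int|ff''|^{n/2}w$. Now let $\ep\to0$.
\end{proof}

\section{The a priori estimate}\label{sec:apriori}

Following Tao \cite{Tao}, a \emph{frequency envelope} is a positive sequence $(c_N)$ with $c_M\le\max\{M/N,N/M\}^\delta c_N$. Only finitely many geometric series occur below. We fix $\delta=\delta(d,p)>0$ so small that inserting an envelope does not affect their convergence.

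To include approximate solutions, we consider
\begin{equation}\label{galerkin}
Lu=\Pi F(u),\qquad u\in C([0,T];H^s).
\end{equation}
Here either $\Pi=1$, in which case we put $\Lambda=\infty$, or $\Pi=P_{\le\Lambda}$ and $\widehat u(t)$ is supported in $|\xi|\le2\Lambda$. For a compact interval $J\subset[0,T]$, let $J_h=J\cap[0,T-kh]$ and
\[
\|u\|_{N,J}=\|u_N\|_{L^\infty_tL^2_x(J)}+N^{-\kappa}\|u_N\|_{L^{q_*}_{t,x}(J)}+\sup_{0<h\le N^{-2}}\|D_h^ku_N\|_{Y(J_h)}.
\]

\begin{proposition}\label{apriori}
There is $C_0\ge1$ with the following property. For every $A$ there is $\ep>0$, and then for every $N_0$ there is $T_0\in(0,1]$, such that the following holds. Let $c$ be an envelope with $c_N\le A$ for all $N$ and $c_N\le\ep$ for $N\ge N_0$. Let $u$ solve \eqref{galerkin} with $T\le T_0$, and suppose that
\begin{equation}\label{env}
\|u_N\|_{L^\infty_tL^2_x([0,T])}\le N^{-s}c_N\quad\text{for all }N.
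\end{equation}
Then $\|u\|_{N,[0,T]}\le C_0\|u_N(0)\|_{L^2}+\frac12N^{-s}c_N$ for all $N$.
\end{proposition}

We begin with a reduction. For $K\ge1$, consider the statement
\begin{equation}\tag{$\mathrm H_K$}
\|u\|_{N,J}\le4(C_0+1)N^{-s}c_N\quad\text{for all $N$ and all $J$ with }|J|\le KN^{-2}.
\end{equation}
We will prove the estimate
\begin{equation}\label{step}
\|u\|_{N,J}\le C_0\|u_N(\min J)\|_{L^2}+\tfrac12N^{-s}c_N
\end{equation}
for $|J|\le2kN^{-2}$, and also for $|J|\le KN^{-2}$ assuming $(\mathrm H_K)$. The first case gives $(\mathrm H_1)$. The second shows, on cutting $J$ in half, that $(\mathrm H_K)$ implies $(\mathrm H_{2K})$. Thus $(\mathrm H_K)$ holds for all $K$, and \eqref{step} with $J=[0,T]$ is the proposition.

From now on, implicit constants may depend on $A$, but not on $K$, $T$, $\Lambda$, or $N_0$.

\subsection{Decomposition of the nonlinearity}
Assume $(\mathrm H_K)$. Let $I\subset[0,T]$ be an interval, and let $N$ be any frequency with $|I|\lesssim KN^{-2}$. Spacetime norms are taken over $I\times\T^d$, or over the part of it where the time translates involved are defined. Estimates at a fixed time will use only \eqref{env}, and not $(\mathrm H_K)$.

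By Bernstein, $\|u_M\|_\infty\lesssim M^{2/p}c_M$. We interpolate this with $(\mathrm H_K)$ and cover $I$ by intervals of length $KM^{-2}$. This gives
\begin{equation}\label{basic}
\|u_M\|_{q(\alpha)}\lesssim\max\{1,M/N\}^{2/q(\alpha)}M^{-\alpha}c_M,\qquad-\tfrac2p\le\alpha\le s_*.
\end{equation}
To keep track of H\"older exponents, we write $G=\cO_m(\beta)$ if
\[
\|G\|_{\frac{d+2}{\sigma+2m/p}}\lesssim N^{-\sigma}c_N^m\qquad\text{for }-\tfrac{2m}p\le\sigma<\beta.
\]
Only finitely many $\sigma$ will be used. H\"older's inequality gives
\begin{gather*}
\cO_m(\beta)\cO_{m'}(\beta')\subset\cO_{m+m'}(\beta+\beta'),\qquad|\cO_1(\beta)|^m\subset\cO_m(m\beta),
\end{gather*}
and we also have $N^{-2}\cO_{p+1}(\beta)\subset\cO_1(\beta+2)$. Summing \eqref{basic} gives
\begin{equation}\label{types}
N^{-j}\nabla^ju_{\le N}=\cO_1(\min\{j,s_*\}),\qquad j\ge0.
\end{equation}
For $m=p+1$, the spaces $L^r$ and $L^{q_*}$ correspond to $\sigma=s+\kappa$ and $\sigma=s_*-2$. For $m=p$, the space $L^\rho$ corresponds to $\sigma=2\kappa$. The same rules hold at each fixed time, with $d$ in place of $d+2$ and $s$ in place of $s_*$.

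Fix a dyadic constant $B\ge16k$, and put
\[
f=u_{\le N/B},\qquad g=u_{\le8N}-f,\qquad\cT=P_{\le2N}\big[F(u)-F(u_{\le8N})\big].
\]
Then
\begin{equation}\label{decomp}
P_NF(u)=P_N\big[\cT+(V_1g+V_2\bar g)+F(f)\big],
\end{equation}
where $V_1$ and $V_2$ have the form $\int_0^1F'(f+\vartheta g)\,d\vartheta$. The three terms are the contributions of the high, comparable, and low frequencies of $u$.

\subsection{Controlling the high frequencies}

\begin{lemma}\label{tail}
We have $\|\cT\|_{L^\infty_tL^2_x}\lesssim N^{2-s}c_N^{p+1}$ and $\|\cT\|_r\lesssim N^{-s-\kappa}c_N^{p+1}$.
\end{lemma}

\begin{proof}
Put $\phi=u_{\le8N}$ and $w=u_{>8N}$. For the first estimate, use $|F(u)-F(\phi)|\lesssim|\phi|^p|w|+|w|^{p+1}$. The first term is estimated with $\phi\in L^\infty$ and $w\in L^2$. For the second, let $b=\max\{2,p+1\}$. Since $b<\frac{dp}2$, we have $\|w(t)\|_{L^b}\lesssim N^{2/p-d/b}c_N$. Now apply Bernstein from $L^{b/(p+1)}$ to $L^2$.

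For the second estimate, write $F(u)-F(\phi)$ as the terms linear in $w,\bar w$ plus a remainder $O(|w|^{p+1}+|\phi|^{p-\mu}|w|^{1+\mu})$. Consider a linear term, and let $M\ge16N$. Only $P_{>M/8}F'(\phi)$ contributes to $P_{\le2N}(F'(\phi)u_M)$. We have
\begin{equation}\label{holder}
|F'(a)-F'(b)|\lesssim|a-b|^\mu(|a|+|b|)^{p-\mu}.
\end{equation}
So \eqref{types} and \eqref{exp1} give $\|F'(\phi(\cdot+y))-F'(\phi)\|_\rho\lesssim(N|y|)^\mu N^{-2\kappa}c_N^p$. By \eqref{basic}, the linear terms are therefore bounded in $L^r$ by
\[
\sum_{M\ge16N}(N/M)^\mu N^{-2\kappa}c_N^p\,(M/N)^{2/q_*}M^{-s_*}c_M\lesssim N^{-s-\kappa}c_N^{p+1},
\]
where we used the last inequality in \eqref{exp1}.

It remains to treat $|\phi|^{p+1-m}|w|^m$ for $m\in\{1+\mu,p+1\}$. Choose $\alpha'<0$ close to $0$, and define $\alpha$ by $m\alpha+(p+1-m)\alpha'=s+\kappa$. Then $\alpha<s_*$ by \eqref{exp1}. Let $q=q(\alpha)$ and $b=\min\{q,b_1\}$, where $b_1$ is slightly less than $\frac{dp}2$. We claim that
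\begin{equation}\label{adm}
\frac1b+\frac{q_*/2-1}q\le\frac12.
\end{equation}
If $b=q$, this holds because $q\ge q_*$. Otherwise $\frac12-\frac1b$ is close to $\frac sd$. For $s\ge3$, the second term in \eqref{adm} is at most $\kappa<\frac sd$. For $s<3$, it is close to $\frac2d\cdot\frac{s/m+2/p}{d+2}$. This is less than $\frac sd$ exactly when $s(d+4-\frac2m)>d$, which follows from \eqref{hyp} since $4-\frac2m\ge2+\mu$.

By \eqref{adm}, we may estimate $u_M$ in $L^q_tL^b_x$ by interpolating between $L^{q_*}_{t,x}$ and $L^\infty_tL^2_x$ and then applying Bernstein. Since $b<\frac{dp}2$, this gives
\[
\|w\|_{L^q_tL^b_x}\lesssim\sum_{M>N}(M/N)^{2/q}M^{\frac2p-\frac2q-\frac db}c_M\lesssim N^{-\alpha}N^{\frac dq-\frac db}c_N.
\]
Also $\|\phi\|_{q(\alpha')}\lesssim N^{-\alpha'}c_N$. The product thus lies in $L^r_tL^{b_0}_x$ with $b_0\le r$. Either $b_0=r$, or $\frac1{b_0}\le\frac{p+1}{b_1}<1$. Bernstein from $L^{b_0}$ to $L^r$ cancels the factor $N^{m(d/q-d/b)}$ and completes the proof.
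\end{proof}

\subsection{The elliptic estimate}
Put $E_N=P_{\le N}F(u)-F(u_{\le N})$.

\begin{lemma}\label{elliptic}
If $G=P_NF(u)$ or $G=E_N$, then
\[
\|G\|_{L^\infty_tL^2_x}\lesssim N^{2-s}c_N^{p+1},\qquad\|G\|_{q(\alpha)}\lesssim N^{2-\alpha}c_N^{p+1}\quad(-\tfrac2p\le\alpha\le s_*).
\]
\end{lemma}

\begin{proof}
Lemma \ref{tail}, Bernstein, and interpolation give both bounds for $\cT$. They hold for $F(u_{\le8N})-F(f)$ and $F(u_{\le N})-F(f)$ because $\|u_{\le8N}\|_\infty^p\lesssim N^2c_N^p$. It remains to prove them for $P_{>N}F(f)$ and $P_{>N/2}F(f)$, which are treated alike. These vanish for even $p$, so assume that $p$ is not even. The bound in $L^\infty$ is immediate, and by interpolation we may take $\alpha=s_*$.

Let $\sigma=s_*-2$. Lemma \ref{taylor} and \eqref{types} give $P_{>N}F(f)=\cO_{p+1}((p+1)\min\{1,s_*\})$. This suffices unless $s_*\ge p+3$. In that case, let $q=q_*(p+1)$. By \eqref{exp2}, there is $0<\gamma<1/q$ with $\sigma<(1+\gamma)(p+1)$. Lemma \ref{taylor} gives
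\[
|P_{>N}F(f)|^{\frac1{p+1}}\lesssim|N^{-1}\nabla f|^{1+\gamma}|f|^{-\gamma}+(N^{-2}\nabla^2f)^*.
\]
The last term is $\cO_1(2)$. By Lemma \ref{ibp}, the first is bounded in $L^q$ by
\[
|N^{-2}\nabla^2f|^{\frac{1+\gamma}2}|f|^{\frac{1-\gamma}2}=\cO_1(1+\gamma).
\]
Since $q=q(\frac\sigma{p+1})$, the bound in $L^{q_*}$ follows. The bound in $L^2_x$ is proved in the same way at a fixed time, with $q=2(p+1)$ and $\sigma=s-2<p+\frac32$.
\end{proof}

Lemma \ref{elliptic} applies at every frequency $M\lesssim N$. For such $M$ and $-\frac2p\le\alpha\le s_*$, the equation gives
\begin{equation}\label{dt}
\|\pt_tu_M\|_{L^\infty_tL^2_x}\lesssim M^{2-s}c_M,\qquad\|\pt_tu_M\|_{q(\alpha)}\lesssim M^{2-\alpha}c_M.
\end{equation}
In particular, $N^{-2}\pt_tu_{\le N}=\cO_1(\min\{2,s_*\})$. If $N\le\Lambda/2$, then $Lu_{\le N}=F(u_{\le N})+E_N$, and we claim that
\begin{equation}\label{dtt}
N^{-2}D_\tau\pt_tu_{\le N}=\cO_1(\min\{4,s_*\}),\qquad|\tau|\lesssim N^{-2}.
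\end{equation}
Indeed, \eqref{dt} gives $\|N^{-2}D_\tau\Delta u_{\le N}\|_{q(\alpha)}\lesssim\sum_{M\le N}(M/N)^4M^{-\alpha}c_M$. Next, $D_\tau F(u_{\le N})=\cO_p(0)\cO_1(\min\{2,s_*\})$. Finally, $N^{-2}E_N=\cO_1(s_*)$.

\subsection{Controlling the comparable frequencies}

\begin{lemma}\label{coefficient}
Suppose that $\phi_M$ obeys, up to constants, the bounds \eqref{env} and \eqref{dt} for every $M$, together with $\|\phi_M\|_{q(\alpha)}\lesssim M^{-\alpha}c_M$ for $-\frac2p\le\alpha\le s_*$. Then $V=1_IF'(\phi)$ satisfies
\[
\|V\|_1\lesssim|I|,\qquad\|V\|_\rho\lesssim1,\qquad\omega_V(R)\lesssim R^{-2\kappa}c_R^p.
\]
\end{lemma}

\begin{proof}
The first two bounds follow by summing $\phi_M$ in $L^\infty_tL_x^{\max\{2,p\}}$ and in $L^{\rho p}$. For the third, let $|\tau|\le R^{-2}$ and $|y|\le R^{-1}$.

The times $t$ for which exactly one of $t,t+\tau$ lies in $I$ contribute at most $\|\phi\|^p_{L^{\rho p}(I'\times\T^d)}$, where $I'\subset I$ has measure $O(R^{-2})$. Using \eqref{env} for $M\le R$, and $\kappa<1/\rho$, we get
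\[
\|\phi\|_{L^{\rho p}(I'\times\T^d)}\lesssim\sum_M\min\{1,M/R\}^{\frac2{\rho p}}M^{-\frac{2\kappa}p}c_M\lesssim R^{-\frac{2\kappa}p}c_R.
\]
At the other times, put $\psi=\phi(\cdot+\tau,\cdot+y)-\phi$. For $0<\alpha<\min\{1,s_*\}$,
\[
\|\psi\|_{q(\alpha)}+\|\phi_{>R}\|_{q(\alpha)}\lesssim\sum_M\min\{1,M/R\}M^{-\alpha}c_M\lesssim R^{-\alpha}c_R.
\]
By \eqref{holder}, the increment of $V$ is at most a constant times
\[
(|\psi|+|\phi_{>R}|)^p+|\psi|^\mu|\phi_{\le R}|^{p-\mu}.
\]
For the first term take $\alpha=2\kappa/p$. The second is needed only if $p>1$. There take $\alpha$ slightly above $2\kappa$, and use $\|\phi_{\le R}\|_{q(\alpha')}\lesssim R^{-\alpha'}c_R$ with $\alpha'<0$. Both choices are allowed by \eqref{exp1}.
\end{proof}

\begin{proposition}\label{comparable}
Let $N\ge N_0$, $0<h\le N^{-2}$, and $J_h+[0,kh]\subset I$. Then
\[
\Big|\int_{J_h}\int_{\T^d}\Pi P_ND_h^k(V_1g+V_2\bar g)\,\bar v\Big|\lesssim(\ep^p+N_0^dT)N^{-s}c_N\|v\|_{Y(J_h)}.
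\]
\end{proposition}

\begin{proof}
The two terms are treated alike. Lemma \ref{coefficient} applies to $\phi=f+\vartheta g$, so its conclusions hold for $1_IV_1$. The difference $D_h^k(V_1g)-V_1D_h^kg$ is a linear combination of the terms $(D_{jh}V_1)\,g(\cdot+jh)$ with $j\le k$. Each is $O(N^{-2\kappa}c_N^p\cdot N^{-s_*}c_N)$ in $L^r$. This is acceptable because $\|P_Nv\|_{q_*}\lesssim N^\kappa\|v\|_Y$.

Next, $D_h^k$ is a sum of $O(1)$ time translates of $D_{h/64}^k$. Since $g$ is a sum of $O(1)$ pieces $u_M$ with $N/B<M\le8N$, the hypothesis $(\mathrm H_K)$ gives $\|D_h^kg\|_{Y(J_h)}\lesssim N^{-s}c_N$. Apply Lemma \ref{potential} to $V_1D_h^kg$ with $R_0=N_0$.
\end{proof}

\subsection{Controlling the low frequencies}

\begin{proposition}\label{low}
If $B\le N\le2\Lambda$ and $0<h\le N^{-2}$, then
\[
\|P_ND_h^kF(f)\|_r\lesssim N^{-s-\kappa}c_N^{p+1}.
\]
\end{proposition}

The left side vanishes for even $p$, so we assume in this subsection that $p$ is not even. Put
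\[
\Theta(a,b)=\frac{|b|^{p+2}}{|a|+|b|}.
\]
This is increasing in $|b|$, and $\Theta^{1/(p+1)}$ is Lipschitz. Divide each side of $\T^d$ into $N$ equal parts, and let $\E_N$ denote averaging in $x$ over the resulting cells. We will deduce Proposition \ref{low} from the following estimate.

\begin{lemma}\label{sublevel}
If $N\le\Lambda/2$, then $\|\E_N\Theta(u_{\le N},N^{-2}\pt_tu_{\le N})\|_r\lesssim N^{-s-\kappa}c_N^{p+1}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{low} assuming Lemma \ref{sublevel}]
For $0\le j\le k$, write $f(t+jh)=\ell_j+e_j$ with $\ell_j=f(t)+jh\,\pt_tf(t)$. By \eqref{dtt}, $e_j=\cO_1(\min\{4,s_*\})$. The difference $F(\ell_j+e_j)-F(\ell_j)$ is an average of terms $F'(\ell_j+\vartheta e_j)e_j$, with $e_j$ possibly conjugated. After applying $P_N$, only $P_{>N/8}F'(\ell_j+\vartheta e_j)$ contributes. By Lemma \ref{taylor}, \eqref{types}, and \eqref{dt}, this factor is $\cO_p(p\min\{1,s_*\})$. Now
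\[
p\min\{1,s_*\}+\min\{4,s_*\}>s+\kappa,
\]
by \eqref{exp1} if $s_*\le4$ and by \eqref{exp2} otherwise. So we may replace each $f(t+jh)$ by $\ell_j$.

Since $k\ge p+2$, we have $|\sum_j(-1)^j\binom kjF(a+jb)|\lesssim\Theta(a,b)$. This follows from Taylor's theorem if $2k|b|\le|a|$, and is trivial otherwise. Finally, $\|P_NG\|_{L^r_x}\lesssim\|\E_{N/B}|G|\|_{L^r_x}$ by the decay of the kernel of $P_N$. Apply Lemma \ref{sublevel} at frequency $N/B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sublevel}]
Put $\alpha=\frac{s+\kappa}{p+1}$ and $q=q(\alpha)=r(p+1)$. By \eqref{exp1} and \eqref{exp2},
\begin{equation}\label{alpha}
\alpha<s_*,\qquad\alpha<2+\frac{r+1}q<4.
\end{equation}
If $\alpha<2$, the lemma follows from $\Theta(a,b)\le|b|^{p+1}$ and \eqref{dt}. We therefore assume $\alpha\ge2$.

\smallskip\noindent\textbf{Step 1: A dyadic model.}
For $1\le M\le N$, divide $I$ into $4^j$ equal intervals, where $j\ge0$ is minimal with $4^{-j}|I|\le M^{-2}$. Let $\cD_M$ be the family of products of these intervals with the cells of $\E_M$. These families are nested. Let $S_M$ be the piecewise affine interpolant in time of $u_{\le M}$ on this grid, and put $\phi^M=S_M-S_{M/2}$, with $S_{1/2}=0$. On each grid interval, $\pt_tS_M$ is the time average of $\pt_tu_{\le M}$. Hence \eqref{dtt} gives
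\begin{equation}\label{interp}
\|S_M-u_{\le M}\|_q+M^{-2}\|\pt_t(S_M-u_{\le M})\|_q\lesssim M^{-\alpha}c_M.
\end{equation}
Write $S=S_N$ and $m(z)=|\pt_tS(z)|$, where $z=(t,x)$. By \eqref{interp} and the Lipschitz property, it suffices to estimate $\E_N\Theta$ with $\Theta=\Theta(S,N^{-2}m)$.

We use the parabolic distance $\varrho=|x'-x|+|t'-t|^{1/2}$. For $Q\in\cD_M$, let $\widetilde Q$ be its $M^{-1}$-neighborhood in $I\times\T^d$, and set
\[
a_Q=\sum_{j\le1}\sum_{i\le4}M^{-2j-i}\|\pt_t^j\nabla^i\phi^M\|_{L^\infty(\widetilde Q)},\qquad b_Q=\sum_{M'\le M}(M'/M)^4a_{Q'},
\]
where $Q'\in\cD_{M'}$ contains $Q$. We claim that
\begin{equation}\label{bQ}
\sum_{Q\in\cD_M}M^{-d-2}b_Q^q\lesssim(M^{-\alpha}c_M)^q.
\end{equation}
Each $Q'$ contains at most $(M/M')^{d+2}$ boxes of $\cD_M$, and $\alpha<4$. So it suffices to prove \eqref{bQ} for $a_Q$. If $|I|>M^{-2}$, then $\phi^M$ has frequencies $O(M)$ and is affine on intervals of length $\sim M^{-2}$. The sum is then $O(\|\phi^M\|_q^q)$, and we use \eqref{interp} and \eqref{basic}. If $|I|\le M^{-2}$, then $\phi^M$ is the affine interpolant of $u_M$ on $I$. The sum is then at most a constant times
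\[
M^{-2}\sup_t\big(\|u_M(t)\|_{L^q}+M^{-2}\|\pt_tu_M(t)\|_{L^q}\big)^q,
\]
and we use \eqref{env}, \eqref{dt}, and Bernstein.

On $Q\in\cD_M$ we have $S_M=\psi_0(x)+(t-t_Q)\psi_1(x)$, where $t_Q$ is the initial time of $Q$, and $|\nabla^4\psi_0|+|\nabla^2\psi_1|\lesssim M^4b_Q$. Define the polynomial $\pi_Q$ by replacing $\psi_0$ and $\psi_1$ with their Taylor polynomials of degrees $3$ and $1$ at the center of the cell. Then
\begin{equation}\label{poly}
|\pt_t^j\nabla^i(S_M-\pi_Q)|\lesssim M^{2j+i}b_Q\quad\text{on }Q,\qquad j\le1,\ i\le2.
\end{equation}
Note that $\pt_t\pi_Q$ and $\nabla^2\pi_Q$ are affine functions of $x$ alone.

\smallskip\noindent\textbf{Step 2: Using the equation.}
We first dispose of the points where $|\Delta S|<m/2$. At such points $|LS|>m/2$. Write $LS=F(S)+G$. Since $Lu_{\le N}=F(u_{\le N})+E_N$ and $\|S\|_\infty\le\|u_{\le N}\|_\infty\lesssim N^{2/p}$, Lemma \ref{elliptic} and \eqref{interp} give $\|N^{-2}G\|_q\lesssim N^{-\alpha}c_N$.

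Where $m\le4|G|$, we have $\Theta\lesssim|N^{-2}G|^{p+1}$, which is acceptable. Where $m\le4|S|^{p+1}$, we have
\[
\Theta\lesssim N^{-\frac2{p+1}}(N^{-2}m)^\beta,\qquad\beta=p+2-\tfrac1{p+1}.
\]
Here $r\beta=q(\alpha')$ with $\beta\alpha'=s+\kappa-\frac2{p+1}$, and $\alpha'<2$ because $s+\kappa<2p+4$. Since $N^{-2}m=\cO_1(2)$ and $\beta>p+1$, this is also acceptable. From now on we consider only points with $|\Delta S|\ge m/2>0$.

\smallskip\noindent\textbf{Step 3: A stopping time.}
Fix a small $\eta>0$, and then a small $\ep_0>0$. Let $Q_M(z)$ be the box of $\cD_M$ containing $z$. Call $M\le N$ \emph{good} for $z$ if
\[
M^2b_{Q_M(z)}\le\ep_0(M/N)^\eta m(z).
\]
Since $m(z)\le\sum_MM^2a_{Q_M(z)}$, some scale is not good. If $N$ is not good, then $\Theta(z)\lesssim b_{Q_N(z)}^{p+1}$, and these points are acceptable by \eqref{bQ}.

We sort the remaining points into sets $Z=Z(M,\lambda_0,\lambda)$, where $2\le M\le N$ and $1\le\lambda_0\le\lambda$ are dyadic. A point lies in $Z$ if $M/2$ is the largest scale that is not good, and
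\[
\lambda_0\le1+\frac{|S|}{N^{-2}m}<2\lambda_0,\qquad\lambda\le1+\frac{|S|+N^{-1}|\nabla S|}{N^{-2}m}<2\lambda.
\]
On $Z$ we have $\Theta\le(N^{-2}m)^{p+1}/\lambda_0$. For $Q\in\cD_M$ and $m_0\in2^{\Z}$, let $Z_{Q,m_0}$ be the part of $Z\cap Q$ where $m_0\le m<2m_0$. If this set is nonempty and $\widehat Q\in\cD_{M/2}$ contains $Q$, then
\begin{equation}\label{stop}
m_0\lesssim(N/M)^\eta M^2b_{\widehat Q}.
\end{equation}

Let $e=S-\pi_Q$. For $z,z'\in Z_{Q,m_0}$ at distance $\varrho$, we claim that
\begin{equation}\label{whitney}
\begin{gathered}
|\pt_te(z)|+|\nabla^2e(z)|\le C\ep_0m_0,\\
|e(z')-e(z)-\nabla e(z)\cdot(x'-x)|+\varrho|\nabla e(z')-\nabla e(z)|\le C\ep_0m_0\varrho^2,
\end{gathered}
\end{equation}
with $C$ independent of $\ep_0$. To see this, write $e=(S_M-\pi_Q)+\sum_{M<R\le N}\phi^R$. The first term is handled by \eqref{poly}. The term $\phi^R$ contributes $O(R^2(a_{Q_R(z)}+a_{Q_R(z')})\varrho^2)$ to the second line. For $R\varrho\le1$ this follows from Taylor's theorem, and for $R\varrho>1$ from estimating each summand separately. Its contribution to the first line is $O(R^2a_{Q_R(z)})$. All these scales are good, so we may sum in $R$.

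\smallskip\noindent\textbf{Step 4: Two measure estimates.}
We show that
\begin{gather}
\E_N1_Z\lesssim\lambda_0/\lambda,\label{meas1}\\
|Z_{Q,m_0}|\lesssim M^{-d-2}\lambda_0(M/N)^2\min\{1,\lambda M/N\}.\label{meas2}
\end{gather}

For \eqref{meas1} we may assume $\lambda\ge16\lambda_0$. Let $Q\in\cD_N$. The scale $N$ is good on $Z$. So by \eqref{poly}, each point of $Z\cap Q$ satisfies
\[
0\ne|\pt_j\pi_Q|\gtrsim N(\lambda/\lambda_0)|\pi_Q|\quad\text{for some }j.
\]
On a line parallel to the $x_j$-axis, such a point lies within $O(\lambda_0/(\lambda N))$ of one of the at most three complex roots of $\pi_Q$. This proves \eqref{meas1}.

For \eqref{meas2}, let $Q\in\cD_M$ and $\pi=\pi_Q$. By \eqref{whitney} and Step 2, each point of $Z_{Q,m_0}$ has $|\pt_t\pi|\sim m_0$, and $|\pt_j^2\pi|\gtrsim m_0$ for some $j$. Fix $j$, keep only those points, and freeze the other spatial coordinates. Write $x$ for $x_j$. On this two-dimensional slice,
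\[
|S|\lesssim\lambda_0m_0N^{-2},\qquad|S_x|\lesssim\lambda m_0N^{-1}
\]
at our points. If two of them have the same $x$, then \eqref{whitney} gives $|t'-t|\lesssim\lambda_0N^{-2}$. It therefore suffices to show that their projection to the $x$-axis has measure $O(\lambda/N)$, since it trivially has measure $O(1/M)$.

Consider the points where $|\pi_{xx}|\sim\Gamma$, for a dyadic $\Gamma\gtrsim m_0$. The functions $\pi_t$ and $\pi_{xx}$ are affine in $x$ and independent of $t$. So the projection of these points is covered by $O(\ep_0^{-1})$ intervals $X$ with
\[
|\pi_{xt}||X|\le\ep_0m_0,\qquad|\pi_{xxx}||X|\le\ep_0\Gamma.
\]
Take two of the points over the same $X$, and put $y=x'-x$, $\tau=t'-t$, and $\bar x=\frac{x+x'}2$. We have the exact identities
\begin{align*}
\pi(z')-\pi(z)-\tfrac12\big(\pi_x(z)+\pi_x(z')\big)y&=\pi_t(\bar x)\tau-\tfrac1{12}\pi_{xxx}y^3,\\
\big(\pi_x(z')-\pi_x(z)\big)y&=\pi_{xx}(\bar x)y^2+\pi_{xt}\tau y.
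\end{align*}
Here $|\pi_t(\bar x)|\sim m_0$ and $|\pi_{xx}(\bar x)|\sim\Gamma$. Substitute $\pi=S-e$ on the left and use \eqref{whitney}. With constants independent of $\ep_0$, we obtain
\[
m_0|\tau|+\Gamma y^2\lesssim\lambda_0m_0N^{-2}+\lambda m_0N^{-1}|y|+\ep_0(m_0|\tau|+\Gamma y^2).
\]
The last term can be absorbed, and so $|y|\lesssim(m_0/\Gamma)^{1/2}\lambda/N$. Summing over $X$ and $\Gamma$ proves \eqref{meas2}.

\smallskip\noindent\textbf{Step 5: Summation.}
H\"older gives $(\E_N(\Theta1_Z))^r\le(\E_N1_Z)^{r-1}\E_N(\Theta^r1_Z)$. We use \eqref{meas1} and \eqref{meas2}, sum over $m_0$ by \eqref{stop}, and sum over $Q$ by \eqref{bQ}. This gives
\begin{align*}
\|\E_N(\Theta1_Z)\|_r^r&\lesssim(\lambda_0/\lambda)^{r-1}\lambda_0^{-r}\sum_{Q\in\cD_M}\sum_{m_0}(N^{-2}m_0)^q|Z_{Q,m_0}|\\
&\lesssim\lambda^{1-r}\min\{1,\lambda M/N\}(M/N)^{(2-\eta)q+2}(M^{-\alpha}c_M)^q\\
&\le\lambda^{-\eta}(M/N)^{2q+r+1-\eta(q+1)}(M^{-\alpha}c_M)^q.
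\end{align*}
In the last line we used $\min\{1,x\}\le x^{r-1-\eta}$. By \eqref{alpha}, the exponent of $M/N$ exceeds $\alpha q$ when $\eta$ is small. Taking $r$-th roots and summing over $\lambda_0\le\lambda$ and $M\le N$, we obtain $(N^{-\alpha}c_N)^{p+1}$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
It remains to prove \eqref{step}. We may assume that $N_0\ge B$. We may also assume $N\le2\Lambda$, since otherwise $u_N=0$. Put $t_0=\min J$ and $I=(J+[0,kN^{-2}])\cap[0,T]$. Below, the constants multiplying $\|u_N(t_0)\|_{L^2}$ depend only on $d$, $p$, and the torus; they determine $C_0$.

By \eqref{dual}, \eqref{str}, and the fixed-time bound in Lemma \ref{elliptic},
\begin{equation}\label{short}
\|u\|_{N,J}\lesssim\|u_N\|_{Y(I)}\lesssim\|u_N(t_0)\|_{L^2}+|I|N^2c_N^p\cdot N^{-s}c_N.
\end{equation}
This does not use $(\mathrm H_K)$. For small $\ep$, it gives \eqref{step} when $N\ge N_0$ and $|J|\le2kN^{-2}$. For small $T_0$, it gives \eqref{step} for all $J$ when $N<N_0$.

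Now assume $(\mathrm H_K)$, and let $N\ge N_0$ and $2kN^{-2}<|J|\le KN^{-2}$. For $0<h\le N^{-2}$, the function $D_h^ku_N$ solves $LD_h^ku_N=\Pi D_h^kP_NF(u)$ on $J_h$. Its value at $t_0$ is estimated by \eqref{short} with $J=\{t_0\}$. We apply \eqref{dual} and decompose the forcing by \eqref{decomp}. Lemma \ref{tail} and Propositions \ref{comparable} and \ref{low}, together with \eqref{str}, give
\begin{equation}\label{diff}
\|D_h^ku_N\|_{Y(J_h)}\lesssim\|u_N(t_0)\|_{L^2}+(\ep^p+N_0^dT)N^{-s}c_N.
\end{equation}

To recover $u_N$, take $h=N^{-2}$. On the frequency support of $u_N$ we have $\frac14\le h|\xi|^2\le4<2\pi$. So $(e^{ih\Delta}-1)^{-k}$ and $e^{i\tau\Delta}$, $|\tau|\le kh$, are uniformly bounded on such functions in every $L^b_x$. Expressing each $u_N(t+jh)$ by Duhamel's formula from time $t$, we find
\[
\|u_N(t)\|_{L^b}\lesssim\|D_h^ku_N(t)\|_{L^b}+\int_0^{kh}\|P_NF(u)(t+\tau)\|_{L^b}\,d\tau,\qquad t\in J_h.
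\]
If $t\in J\setminus J_h$, then $t-kh\in J_h$, and Duhamel's formula gives
\[
\|u_N(t)\|_{L^b}\lesssim\|u_N(t-kh)\|_{L^b}+\int_0^{kh}\|P_NF(u)(t-\tau)\|_{L^b}\,d\tau.
\]
Take $b=2$ and $b=q_*$, and use \eqref{str} and Lemma \ref{elliptic}. It follows that $\|u\|_{N,J}$ is bounded by the right side of \eqref{diff}. Choosing $\ep$ small and then $T_0$ small proves \eqref{step}. \qed

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Wellposedness}
\textbf{Uniqueness.} Let $u$ and $v$ be solutions on $[0,T]$ with the same datum. Put
\[
c_N=N^{-\delta}+\sup_M\max\{M/N,N/M\}^{-\delta}M^s\big(\|u_M\|_{L^\infty_tL^2_x}+\|v_M\|_{L^\infty_tL^2_x}\big).
\]
This is an envelope, and $c_N\to0$ because the two orbits are compact in $H^s$. Proposition \ref{apriori} therefore applies to $u$ and $v$ on a short interval $I=[0,T']$, where $(\mathrm H_K)$ holds for every $K$.

The difference $w=u-v$ solves $Lw=W_1w+W_2\bar w$, where $W_1$ and $W_2$ have the form $\int_0^1F'(v+\vartheta w)\,d\vartheta$. Lemma \ref{coefficient} applies to $v+\vartheta w$. Apply $P_{\le N}$ to the equation, and split $w=w_{\le N}+w_{>N}$ on the right side. By \eqref{dual}, Lemma \ref{potential}, and \eqref{str},
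\[
\|w_{\le N}\|_{Y(I)}\lesssim\Big(R_0^dT'+\sup_{R\ge R_0}c_R^p\Big)\|w_{\le N}\|_{Y(I)}+N^\kappa\|w_{>N}\|_{q_*}.
\]
The left side is finite, since $w_{\le N}$ is $C^1$ in time and has finitely many frequencies. Take $R_0$ large and then $T'$ small to absorb the first term. The last term is $O(N^{2\kappa-s})$, which tends to zero. Hence $w=0$ on $I$. Repeating the argument from the last time up to which $u=v$ shows that $w=0$ on $[0,T]$.

\smallskip\noindent\textbf{Existence.} For $\phi\in H^s$, define the envelope
\[
c_N(\phi)=N^{-\delta}+4C_0\sum_M\max\{M/N,N/M\}^{-\delta}M^s\|\phi_M\|_{L^2}.
\]
The map $\phi\mapsto c(\phi)$ is Lipschitz from $H^s$ to $\ell^2$. So the same $A$, $\ep$, $N_0$, and $T_0$ in Proposition \ref{apriori} work for all $\phi$ in a neighborhood $U$ of $u_0$.

For $\phi\in U$ and $\Lambda<\infty$, let $u^\Lambda$ solve the finite-dimensional system \eqref{galerkin} with datum $P_{\le\Lambda}\phi$. As long as \eqref{env} holds and $t\le T_0$, Proposition \ref{apriori} improves its right side by a factor $\frac34$. By continuity, $u^\Lambda$ exists and satisfies \eqref{env} on $[0,T_0]$. Since $F:H^s\to L^1$ is continuous and bounded on bounded sets, each Fourier coefficient of $u^\Lambda$ is equicontinuous in time. As $c(\phi)\in\ell^2$, a subsequence converges in $C([0,T_0];H^s)$. The limit is a solution with datum $\phi$, and it satisfies \eqref{env}.

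\smallskip\noindent\textbf{Continuity.} If $\phi_n\to\phi$ in $U$, then $c(\phi_n)\to c(\phi)$ in $\ell^2$. The corresponding solutions are therefore precompact in $C([0,T_0];H^s)$, by the same argument. Every limit point is a solution with datum $\phi$, so they converge by uniqueness. This proves part (i). \qed

\subsection{Nonexistence}\label{sec:nonexistence}
As in \cite{CDW,PT}, the obstruction comes from a datum that vanishes on a hyperplane. Suppose that $s\ge p+\frac72$, that $p$ is not even, and that $u$ is a solution with $u_0=\ep\sin(2\pi x_1/\theta_1)$. Note that $d\ge2p+7+\frac4p$.

Write $x=(x_1,x')$ and $X=L^\infty_{x_1}L^{p+1}_{x'}$. With $b=\max\{2,p+1\}$, Bernstein gives
\[
\|u_M(t)\|_X\lesssim M^{1/b}\|u_M(t)\|_{L^b}\lesssim M^{\frac2p-\frac{d-1}b}\le M^{-2}.
\]
Moreover, $F(u)$ is bounded in $L^a_x$ for $a=\frac{dp}{2(p+1)}>p+2$. Hence $\|P_MF(u)\|_X\lesssim M^{1/2}$, and so $\|\pt_tu_M\|_X\lesssim M^{1/2}$. Using this for $M\le N$ and the previous bound for $M>N$, we get
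\begin{equation}\label{close}
\|u(t)-u_0\|_X\lesssim N^{-3/2},\qquad0\le t\le N^{-2}.
\end{equation}

The homogeneous function $|y|^py$ is not a polynomial. So there is a Schwartz function $\chi$ on $\R$, with $\widehat\chi$ supported in $1\le|\xi|\le2$, such that $\int|y|^py\,\chi(y)\,dy\ne0$. Let $\chi_N$ be the periodization of $N\chi(Nx_1)$. By dominated convergence, $N^{p+1}\int F(u_0)\chi_N$ tends to a nonzero limit. Since $|u_0|\lesssim|x_1|$, \eqref{close} gives
\[
\int|F(u(t))-F(u_0)||\chi_N|\lesssim N^{-p}\|u(t)-u_0\|_X+\|u(t)-u_0\|_X^{p+1}\lesssim N^{-p-3/2}
\]
for $0\le t\le N^{-2}$. Hence, for large $N$,
\[
\Big|\int_0^{N^{-2}}\!\!\int_{\T^d}F(u)\chi_N\Big|\gtrsim N^{-p-3}.
\]
By the equation, the same integral equals
\[
i\int_{\T^d}\big(u(N^{-2})-u_0\big)\chi_N+\int_0^{N^{-2}}\!\!\int_{\T^d}u\,\Delta\chi_N.
\]
The function $\chi_N$ has frequencies $\sim N$ and $\|\chi_N\|_{L^2}\lesssim N^{1/2}$. Since the orbit of $u$ is compact in $H^s$, this expression is $o(N^{1/2-s})$. That contradicts $s\ge p+\frac72$, and proves part (ii). \qed

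\begin{thebibliography}{99}
\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.
\bibitem{BGT} N. Burq, P. G\'erard, and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.
\bibitem{CDW} T. Cazenave, F. Dickstein, and F. B. Weissler, \emph{Non-regularity in H\"older and Sobolev spaces of solutions to the semilinear heat and Schr\"odinger equations}, arXiv:1503.08954.
\bibitem{CH} X. Chen and J. Holmer, \emph{The derivation of the $\T^3$ energy-critical NLS from quantum many-body dynamics}, Invent. Math. \textbf{217} (2019), 433--547.
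\bibitem{CSZ} X. Chen, S. Shen, and Z. Zhang, \emph{The unconditional uniqueness for the energy-supercritical NLS}, arXiv:2104.06592.
\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012), 429--463.
\bibitem{HTT} S. Herr, D. Tataru, and N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.
\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.
\bibitem{KV} R. Killip and M. Vi\c san, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. \textbf{23} (2016), 445--472.
\bibitem{Ki} N. Kishimoto, \emph{Unconditional local well-posedness for periodic NLS}, arXiv:1912.12704.
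\bibitem{KK} B. Kwak and S. Kwon, \emph{Critical local well-posedness of the nonlinear Schr\"odinger equation on the torus}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{43} (2026), 155--201.
\bibitem{Lee} G. E. Lee, \emph{Local wellposedness for the critical nonlinear Schr\"odinger equation on $\T^3$}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 2763--2783.
\bibitem{Luo} Y. Luo, \emph{Almost sure local well-posedness for the nonlinear Schr\"odinger equations on $\T^d$ with non-algebraic nonlinearity}, arXiv:2608.04643.
\bibitem{LZ} Y. Luo and J. Zheng, \emph{Unconditional uniqueness for the cubic nonlinear Schr\"odinger equation in $H^{1/2}(\T^3)$}, arXiv:2610.34733.
\bibitem{NW} M. Nakamura and T. Wada, \emph{Strichartz type estimates in mixed Besov spaces with application to critical nonlinear Schr\"odinger equations}, J. Differential Equations \textbf{267} (2019), 3162--3180.
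\bibitem{PT} B. Pineau and M. A. Taylor, \emph{On the optimal Sobolev threshold for evolution equations with rough nonlinearities}, arXiv:2505.14966.
\bibitem{TW} K. Tabata and T. Wada, \emph{On local well-posedness for $H^s$-critical nonlinear Schr\"odinger equations}, J. Evol. Equ. \textbf{23} (2023), Paper No. 36.
\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps. I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001), 299--328.
\end{thebibliography}

\end{document}
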